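\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\LH}{\mbox{{\it LH}}}
\newcommand{\QS}{\mbox{{\it QS}}}
\newcommand{\QW}{{\rm QW}}
\newcommand{\one}{{\bf 1}}
\newcommand{\E}{{\bf E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\begin{center}
{\large\bf Fixed-parameter complexity of local Hamiltonians\\
with few excitations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A quantum state has {\em weight} $k$ if it is a superposition of bit
strings with exactly $k$ ones. The weighted local Hamiltonian problem asks
for the least energy of such a state, with $k$ as the parameter. Its
classical counterpart, weighted satisfiability of formulas with short
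clauses, is W[1]-complete. Bremner, Ji, Li, Mathieson and Morales placed
the quantum problem in QW[1], the first level of the quantum weft
hierarchy. They asked whether it is complete for that class, whether the
class has any natural complete problem, and whether circuits of weft 1
have a normal form.

We show that the problem is QW[1]-complete under bounded-error reductions,
already for 2-local Hamiltonians. Our reduction from circuits of weft 1 is
a classical randomized algorithm. By deterministic reductions we obtain
the normal form and show that the problem is W[SAT]-hard. Thus, the first
quantum level contains the entire classical W hierarchy.
\end{abstract}

\section{Introduction}
\label{intro}

This paper concerns the quantum analogue of a basic theorem of
parameterized complexity. The theorem says that finding a satisfying
assignment with $k$ ones is no harder for constant-depth circuits with one
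level of large gates than it is for formulas with clauses of length two
\cite{df}. It is the reason why the class W[1] has natural complete
problems. Bremner et al.\ \cite{qpc,wlh} defined a quantum class QW[1]
and left the corresponding theorem open.

We begin with the two problems involved. A state has {\em weight} $k$ if
it lies in the span of the bit strings with exactly $k$ ones. In both
problems $k$ is the parameter, and one of the two alternatives is promised
to hold.

\begin{description}
\item[$\LH(\ell)$:] We are given a sum $H$ of polynomially many Hermitian
terms on $n$ qubits, each of norm at most 1 and acting on at most $\ell$
qubits, thresholds $a,b$ with $b-a\geq 1/{\rm poly}(n)$, and an integer
$k$. Does some state of weight $k$ have energy at most $a$, or do all of
them have energy at least $b$?
\end{description}

The circuits of \cite{wlh} consist of one- and two-qubit gates, Toffoli
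gates with any number of controls, and {\em classical fanouts}. A classical
fanout copies a qubit, in the standard basis, to any number of fresh
ancillas, which later gates may use only as controls. A circuit has $n$
witness qubits and polynomially many ancillas, which start in $\ket0$. It
accepts if its output qubit is measured to be 1. Its {\em weft} is the
largest number of Toffoli gates on a path from an initial wire, witness or
ancilla, to the output.

\begin{description}
\item[$\QS(t,d)$:] We are given a circuit of weft at most $t$ and depth at
most $d$, thresholds $a,b$ with $b-a\geq 1/{\rm poly}(n)$, and an integer
$k$. Is some witness of weight $k$ accepted with probability at least $b$,
or are all of them accepted with probability at most $a$?
\end{description}

Every reduction we consider runs in time $f(k)$ times a polynomial in the
input size, and its new parameter is at most $g(k)$, for computable $f$
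and $g$. The class $\QW[t]$ consists of the problems that a quantum
reduction maps to $\QS(t,d)$ for some $d$. The class SQW[1] is defined
like QW[1], but the only large gate is a final conjunction of measurement
outcomes. FPQT is the class of problems solvable by bounded-error quantum
algorithms within the same time bound.

It is known that $\LH(\ell)$ is in XP \cite{qpc} and in QW[1] \cite{wlh}
for every $\ell$. The known lower bounds are hardness for W[1] and for
QM[1], a class defined by circuits of size $k\log n$ \cite{wlh}. A version
with perfect completeness is complete for the corresponding version of
SQW[1] \cite{wlh}. The authors of \cite{wlh} ask whether $\LH(\ell)$ is
QW[1]-complete, whether any natural problem is, and whether
${\rm SQW}[1]=\QW[1]$. We prove the following results, which Table
\ref{tab} compares with the earlier ones.

\begin{theorem}\label{main}
For every $d$ there is a classical randomized reduction of $\QS(1,d)$ to
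$\LH(2)$. Its new parameter is $O(k^2)$, and with probability at least
$9/10$ it outputs an instance with the same answer. Hence, for every
$\ell\geq2$, the problem $\LH(\ell)$ is {\rm QW[1]}-complete under
bounded-error reductions.
\end{theorem}

\begin{theorem}\label{sqw}
${\rm SQW}[1]=\QW[1]$.
\end{theorem}

\begin{theorem}\label{wsat}
The problem $\LH(2)$ is {\rm W[SAT]}-hard. Hence,
${\rm W}[t]\subseteq\QW[1]$ for every $t$.
\end{theorem}

\begin{table}[h]
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
 & \cite{qpc,wlh} & this paper\\
\hline\hline
$\LH(\ell)$, quantum classes & QM[1]-hard, in QW[1] & QW[1]-complete\\
\hline
$\LH(\ell)$, classical classes & W[1]-hard, in XP & W[SAT]-hard\\
\hline
SQW[1] & contained in QW[1] & equal to QW[1]\\
\hline
\end{tabular}
\caption{Earlier and new results. The new ones hold for all $\ell\geq2$.}
\label{tab}
\end{center}
\end{table}

The bound $\ell\geq2$ cannot be improved unless $\QW[1]={\rm FPQT}$.
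Indeed, a 1-local Hamiltonian is diagonal when restricted to weight $k$,
and $\LH(1)$ is solved by sorting.

The reductions behind Theorems \ref{sqw} and \ref{wsat} are deterministic.
The one behind Theorem \ref{main} is not, and this calls for a
qualification. In \cite{qpc} a quantum reduction is defined as a mapping
whose value is found with high probability. The instance we produce
depends on the coin tosses. We prove that it has the right answer with
high probability, but we do not obtain a reduction with a unique output.
The main consequence of completeness, that $\LH(2)\in{\rm FPQT}$ if and
only if $\QW[1]={\rm FPQT}$, holds under either convention.

Our final encoding resembles a device of Lonc and Truszczy\'nski \cite{lt}.
To show that finding a $k$-element model of a Horn program is in W[1],
they eliminate long rules by introducing an atom $u[B]$ for each subset
$B$ of a small set of atoms. There are many new atoms, but a small model
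makes only a bounded number of them true. In a related proof they add
padding atoms $z[i]$ to make the size of the model exact. We cut a
quantum circuit on $N$ qubits into
{\em islands} of $O(\log N)$ qubits, introduce a qubit $u[B]$ for each
nonempty subset $B$ of an island, and pad.

The difficulty is to ensure that only a bounded number of the new qubits
are on at any time. In the given circuit every ancilla may be in use, and
there need not be any islands. We therefore erase most qubits at random,
which creates islands, and recover the acceptance probability by
extrapolation. We then replace almost all islands with classical tables.
Finally, we show that testing the conditions for acceptance one at a time
excites only $O(k^2)$ of the remaining islands.

Several ingredients have precedents. Extrapolation from heavily erased
data by complex analysis appears in lossy population recovery \cite{ms},
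which corresponds to the case $w=1$ of our Lemma \ref{extra}. Percolation
has long been used to simulate noisy circuits \cite{ah,rwl}. Our bound on
excited islands is in the spirit of the switching lemma \cite{ha} and of
compressed oracles \cite{zh}. The Hamiltonian is a variant of Kitaev's
history construction \cite{ksv}, and encodings with one qubit for each
value were combined with that construction in \cite{wlh}.

The closest simulation result we know is due to Coudron et al.\
\cite{cg}. They estimate output probabilities of constant-depth circuits
without fanout, to inverse-polynomial additive error, in deterministic
polynomial time. Our method is different. It gives a randomized algorithm
that also handles classical fanout and a level of Toffoli gates (Corollary
\ref{fixed}).

Section \ref{prel} collects terminology and auxiliary facts. Section
\ref{normal} establishes the normal form. Section \ref{light} translates
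computations with few nonzero registers into 2-local Hamiltonians and
proves Theorem \ref{wsat}. Section \ref{conj} proves Theorem \ref{main}.

\section{Preliminaries}
\label{prel}

We assume that entries of gates can be computed to any number of bits in
time polynomial in that number. We describe our constructions in exact
arithmetic. Rounding the resulting gates, coefficients and thresholds to
polynomially many bits causes exponentially small errors, which the gaps
absorb.

An {\em adaptive circuit} of depth $d$ has a set $Q$ of qubits, a
{\em read time} $\tau(q)\in\{1,\ldots,d\}$ for each qubit $q$, and $d$
layers of gates. A gate of layer $\tau$ has {\em active} qubits, whose read
times are at least $\tau$, and {\em controls}, whose read times are less
than $\tau$. It applies to its active qubits a unitary determined by the
standard-basis values of its controls. Gates of one layer have disjoint
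sets of active qubits but may share controls. In particular, they commute.
At the end all qubits are measured, and the result $y\in\{0,1\}^Q$ is the
{\em record}.

A gate $g'$ {\em feeds} a gate $g$ if $g'$ lies in an earlier layer and is
active on an active qubit or a control of $g$. The {\em cone} of a qubit
$q$ is the smallest set of gates that contains every gate active on $q$
and, with each gate, all gates feeding it.

\begin{lemma}\label{cone}
Let $C$ be an adaptive circuit and let $D$ be a diagonal operator that
depends only on a set $Q'$ of qubits. Let $\Gamma$ be a set of gates that
contains the cones of all qubits in $Q'$ and, with each gate, all gates
feeding it. If $C_\Gamma$ consists of the gates in $\Gamma$, then
$C^\dagger DC=C_\Gamma^\dagger DC_\Gamma$.
\end{lemma}
Proof: A gate outside $\Gamma$ shares only controls with any gate of
$\Gamma$ in the same or a later layer, so the two commute. It also
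commutes with $D$. Hence, all gates outside $\Gamma$ can be moved to the
end of the circuit, where they cancel. \hfill$\Box$

\medskip
A {\em conjunctive circuit} is an adaptive circuit in which every gate
involves at most two qubits, controls included, together with a set
$O\subseteq Q$. It accepts if $y_o=1$ for all $o\in O$. Such a circuit is
of the kind that defines SQW[1], since the controls can be supplied by
classical fanouts. Let $Q(o)$ consist of $o$ and the qubits involved in
its cone. Going back through one layer at most doubles this set, so
$|Q(o)|\leq2^d$.

The {\em acceptance operator} of a circuit is the Hermitian operator $A$
on its witness qubits for which $\psi$ is accepted with probability
$\bra\psi A\ket\psi$. The {\em restriction} of an operator $H$ to a
subspace with projector $P$ is $PHP$, viewed as an operator on that
subspace. We write $\one$ for the identity and $\lambda_{\min}$ for the
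least eigenvalue. We use two published results.

\begin{lemma}[Kempe, Kitaev and Regev \cite{kkr}]\label{proj}
Let $H_1,H_2$ be Hermitian. Suppose that $H_2$ has a nonzero kernel and
that its other eigenvalues are at least $J>2\|H_1\|$. If $\mu$ is the
least eigenvalue of the restriction of $H_1$ to the kernel of $H_2$, then
\[
\mu-\frac{\|H_1\|^2}{J-2\|H_1\|}\leq\lambda_{\min}(H_1+H_2)\leq\mu .
\]
\end{lemma}

\begin{lemma}[Tropp \cite{tr}, Theorem 1.3]\label{hoef}
Let $X_1,\ldots,X_m$ be independent copies of a random Hermitian
$D\times D$ matrix $X$ with $\|X\|\leq1$. Then
\[
\Pr\Big[\Big\|\frac1m\sum_iX_i-\E X\Big\|\geq\eta\Big]
\leq2D\exp(-m\eta^2/32).
\]
\end{lemma}

A {\em $\lambda$-random} subset of a finite set contains each element
independently with probability $\lambda$. For a family $\cal F$ of subsets,
let $g_{\cal F}(\lambda)$ be the probability that a $\lambda$-random subset
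contains no member of $\cal F$. This is a polynomial in $\lambda$. Its
value at 1 is 1 if $\cal F$ is empty and 0 otherwise. We show that this
value can be recovered from values at small $\lambda$, by a rule that does
not depend on $\cal F$.

\begin{lemma}\label{extra}
Fix an integer $w\geq1$ and a rational $\delta\in(0,1)$. Given
$\varepsilon\in(0,1/2]$, we can compute in time polynomial in
$1/\varepsilon$ rationals $\lambda_j\in[\delta/2,\delta]$ and $\beta_j$,
with $\sum_j|\beta_j|$ polynomial in $1/\varepsilon$, such that
\[
\Big|g_{\cal F}(1)-\sum_j\beta_jg_{\cal F}(\lambda_j)\Big|\leq\varepsilon
\]
for every family $\cal F$ of sets of size at most $w$.
\end{lemma}
Proof: Choose a rational $r\in(0,\delta/4]$ with
$(1+2r)^w\leq1+(\delta/4)^w$. Let $z$ be a complex number within distance
$r$ of the interval $[\delta/2,1]$. Then $|z|\geq\delta/4$ and
$|z|+|1-z|\leq1+2r$.

We claim that $|g_{\cal F}(z)|\leq1$, and use induction on the size of the
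ground set. If $\cal F$ is empty or contains $\emptyset$, then
$g_{\cal F}$ is the constant 1 or 0. Otherwise, take $F\in{\cal F}$ and
condition on the intersection $B$ of the random set with $F$. We get
\[
g_{\cal F}(z)=\sum_{B\subsetneq F}z^{|B|}(1-z)^{|F|-|B|}g_{{\cal F}_B}(z),
\]
where ${\cal F}_B=\{F'\setminus F\colon F'\in{\cal F},\ F'\cap F\subseteq
B\}$ is a family on a smaller ground set. Thus,
\[
|g_{\cal F}(z)|\leq(|z|+|1-z|)^{|F|}-|z|^{|F|}
\leq(1+2r)^w-(\delta/4)^w\leq1 .
\]
Cauchy's estimate now gives $|g_{\cal F}^{(m)}(\lambda)|\leq m!/r^m$ for
all $m$ and all $\lambda\in[\delta/2,1]$.

Let $h=r/4$. We prove by induction on $i$ that the assertion holds with
$g_{\cal F}(\lambda)$ in place of $g_{\cal F}(1)$, for every rational
$\lambda\in[\delta/2,1]$ with $\lambda\leq\delta+ih$. The case
$\lambda\leq\delta$ is trivial. For $\lambda>\delta$, let
$m=\lceil\log_2(2/\varepsilon)\rceil$ and interpolate at the nodes
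$x_j=\lambda-h(1+j/m)$, $0\leq j<m$. They lie in
$[\delta/2,\delta+(i-1)h]$. By the Lagrange remainder formula, the error
at $\lambda$ is at most $(2h/r)^m\leq\varepsilon/2$. The absolute values of
the Lagrange coefficients sum to at most
\[
\sum_{j=0}^{m-1}\frac{(2m)^{m-1}}{j!\,(m-1-j)!}
=\frac{4^{m-1}m^m}{m!}\leq16^m .
\]
We apply the induction hypothesis at each node with accuracy
$16^{-m}\varepsilon/2$, whose inverse is polynomial in $1/\varepsilon$.
A constant number of induction steps reaches $\lambda=1$. \hfill$\Box$

\section{A normal form for circuits of weft 1}
\label{normal}

The next result implies Theorem \ref{sqw}, because it transforms
acceptance probabilities by an increasing affine map whose slope is
inverse polynomial.

\begin{theorem}\label{nf}
For every $d$ there are constants $d'$ and $\kappa$ with the following
property. Given a circuit of weft at most $1$ and depth $d$, on at most $N$
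qubits and with acceptance operator $A$, we can construct in polynomial
time a conjunctive circuit of depth $d'$, with the same witness qubits,
whose acceptance operator is $\one/2+A/(\kappa N)$.
\end{theorem}
Proof: We replace each fanout by a CNOT onto one of its targets, which we
call a {\em hub}. The hub is read in that layer, and all later uses of the
targets are redirected to it. All other qubits get read time $d$. Gates
that now involve only hubs already read are diagonal and can be dropped.
We obtain an adaptive circuit whose gates are Toffoli gates and
{\em small} gates, the latter involving at most two qubits. By Lemma
\ref{cone}, we may keep only the cone of the output qubit.

A {\em chain} is a sequence of gates, each feeding the next. Every chain
in the cone lies on a path to the output in the original circuit, so it
has at most one Toffoli gate. Call a gate {\em late} if it is a Toffoli
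gate or is reached by a chain from one, and {\em early} otherwise. Every
late gate starts a chain to the output in which all further gates are
small. A small gate is fed by at most $2d$ gates, and chains have length
at most $d$. So the number of late gates is bounded by a constant. No late
gate feeds an early one. Hence, we may apply all early gates first.

Let $F$ consist of the output qubit, the targets of the Toffoli gates and
the qubits of the small late gates. This set has bounded size. Outside
$F$, the late gates depend only on the conjunctions
$\zeta_1,\ldots,\zeta_r$ of those controls of the $r$ Toffoli gates that
lie outside $F$. Conjugating the accepting projector by the late gates
therefore gives
\[
\sum_{\zeta\in\{0,1\}^r}D_\zeta\otimes X_\zeta ,
\]
where $D_\zeta$ projects on the strings with the given values of the
conjunctions and $X_\zeta$ is a projector on $F$.

By inclusion--exclusion, $D_\zeta$ is a signed sum of at most $2^r$
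projectors, each requiring some set of qubits to be all ones. We expand
$X_\zeta$ in tensor products of $\one$, $\ket1\bra1$ and the projectors on
$(\ket0+\ket1)/\sqrt2$ and $(\ket0+i\ket1)/\sqrt2$. The coefficients are
real and bounded. On a hub written by an early gate only the first two
factors occur, because no late gate is active on it. Consequently,
\[
A=\sum_\alpha c_\alpha A_\alpha ,
\]
with a bounded number of bounded real coefficients. Here $A_\alpha$ is the
acceptance operator of a conjunctive circuit. That circuit consists of the
early gates, followed by one-qubit gates on qubits of $F$ not yet read,
and it tests a set $O_\alpha$.

We remove negative coefficients by looking for the first failed test, as
in \cite{kl}. Suppose that $c_\alpha<0$ and
$O_\alpha=\{o_1,\ldots,o_m\}$. Take independent coins
$\xi_1,\ldots,\xi_m$, each equal to 1 with probability $p=1/(2N)$. Require
that $\xi_j=1$ imply $y_{o_j}=0$, and that it imply $y_{o_i}=1$ for every
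$i<j$. If all $y_{o_j}$ are 1, the requirements hold exactly when all coins
are 0. Otherwise, they hold exactly when all coins are 0 except possibly
the one at the first zero. So this test has acceptance operator
\[
A'_\alpha=(1-p)^{m-1}(\one-pA_\alpha).
\]
For $c_\alpha\geq0$ put $A'_\alpha=A_\alpha$. Since $(1-p)^{m-1}\geq1/2$,
we obtain $A=c_0'\one+\sum_\alpha c'_\alpha A'_\alpha$, where
$c'_\alpha\geq0$ and $|c'_0|+\sum_\alpha c'_\alpha\leq\kappa N/2$ for a
constant $\kappa$.

The new circuit uses a bounded number of selector qubits. They choose test
$\alpha$ with probability $c'_\alpha/(\kappa N)$, unconditional acceptance
with probability $1/2+c'_0/(\kappa N)$, and rejection otherwise. The
one-qubit gates on $F$, controlled by the selector, form a unitary on a
bounded number of qubits. After this unitary all qubits introduced so far
have been read. Acceptance is then a conjunction of polynomially many
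conditions, each involving a bounded number of their values. We evaluate
the conditions in parallel, each on private copies of its arguments, and
let $O$ consist of the qubits holding the results. The depth is constant.
\hfill$\Box$

\section{The case of programs with few nonzero registers}
\label{light}

A {\em register} is a finite-dimensional system with a fixed basis of
{\em values}, one of which is called 0. A {\em program} is a sequence of
unitary gates, each acting on at most five registers. Some registers are
witness qubits, the others start in 0, and one qubit is the output. The
{\em size} of a program is the number of gates plus the sum of the
dimensions of the registers.

The {\em load} of a basis state is the number of registers with a nonzero
value. A witness is {\em $(K,\theta)$-light} if, at the start and after
every gate, the component of the state with load above $K$ has norm at
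most $\theta$.

\begin{theorem}\label{ham}
There are a constant $c_0$ and a deterministic polynomial-time algorithm
with the following property. Given a program of size $Z$, an integer
$K\leq Z$ and numbers $a,b\in[0,1]$ with $b-a\geq1/Z$, the algorithm
outputs an instance of $\LH(2)$ with parameter $K+6$ such that:
\begin{enumerate}
\item if some $(K,Z^{-c_0})$-light witness is accepted with probability at
least $b$, the answer is YES;
\item if every witness is accepted with probability at most $a$, the
answer is NO.
\end{enumerate}
\end{theorem}
Proof: We call the given registers {\em memory} and add a {\em head}
register with five slots, each able to hold a value of any memory
register. We simulate a gate by swapping its registers into the slots,
acting on the head, and swapping back. At the end we swap the output into
the head. This yields gates $G_1,\ldots,G_T$, with $T=O(Z)$, where $G_j$
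acts on the head and one memory register $r_j$.

Next, we break each $G_j$ into moves that change a single register. Every
memory register gets a new nonzero value $*$. The head gets the new set of
values
\[
(j,u)\quad(0\leq j\leq T),\qquad (j,i,u,v)\quad(1\leq j\leq T,\ i=1,2,3),
\]
where $u$ is an old value of the head and $v$ is an old value of $r_j$.
For $j=0$ we allow only $u=0$. A basis state is {\em legal} if the
following conditions hold.
\begin{itemize}
\item If the head is $(j,1,u,v)$ or $(j,3,u,v)$, then $r_j$ is $v$ or $*$.
If the head is $(j,2,u,v)$, then $r_j$ is $*$.
\item The value $*$ occurs only where the previous condition allows it.
\item If the head is $(0,0)$, then every memory register other than the
witness qubits is 0.
\end{itemize}
Each condition says that certain values of the head forbid certain values
of a memory register.

Let $M$ be the sum of the following one-register operators and their
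adjoints. On each memory register we take $\ket*\bra v$ for every old
value $v$. On the head we take the transitions
\[
(j-1,u)\to(j,1,u,v),\qquad(j,1,u,v)\to(j,2,u,v),\qquad(j,3,u,v)\to(j,u),
\]
each with coefficient 1, and the transitions $(j,2,u,v)\to(j,3,u',v')$
with coefficients $\bra{u',v'}G_j\ket{u,v}$. We assign {\em positions}
$0,\ldots,L$, where $L=6T$, to legal states as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
position & head & $r_j$\\
\hline\hline
$6j-6$ & $(j-1,u)$ & $v$\\
$6j-5$ & $(j,1,u,v)$ & $v$\\
$6j-4$ & $(j,1,u,v)$ & $*$\\
$6j-3$ & $(j,2,u,v)$ & $*$\\
$6j-2$ & $(j,3,u,v)$ & $*$\\
$6j-1$ & $(j,3,u,v)$ & $v$\\
$6j$ & $(j,u)$ & $v$\\
\hline
\end{tabular}
\end{center}
A legal state is described by its position and by a basis state of the old
head and memory, in which $r_j$ has value $v$. The only transitions of $M$
between legal states join consecutive positions. The one from $6j-3$ to
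$6j-2$ applies $G_j$, and the others apply the identity. At position 0
only properly initialized states are present.

Let $M'$ be the restriction of $M$ to the span of the legal states. We
change basis at each position by undoing the gates applied so far. On
properly initialized states, $M'$ becomes the adjacency matrix of the path
on $\{0,\ldots,L\}$, tensored with the identity. On their orthogonal
complement, it becomes that of the path on $\{1,\ldots,L\}$. Thus, the
largest eigenvalue of $M'$ is $\gamma=2\cos\frac{\pi}{L+2}$, and every
other eigenvalue is smaller by at least
\[
g=2\cos\frac{\pi}{L+2}-2\cos\frac{\pi}{L+1}=\Omega(L^{-3}).
\]
The eigenvectors for $\gamma$ are the {\em history states} $\chi_\psi$, one
for each witness $\psi$. They give position $L$ the probability
$\nu=\frac2{L+2}\sin^2\frac\pi{L+2}=\Omega(L^{-3})$.

Let $R$ project on the head values $(T,u)$ in which $u$ records rejection.
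We define
\[
\eta=g\nu(b-a)/8,\quad\Delta=\eta\nu(b-a),\quad E_0=\eta\nu(1-b),\quad
H'=\gamma\one-M'+\eta R .
\]
If $\psi$ is accepted with probability $p$, then $\chi_\psi$ has energy
$\eta\nu(1-p)$. In case (2), Lemma \ref{proj} gives
\[
\lambda_{\min}(H')\geq\eta\nu(1-a)-\frac{\eta^2}{g-2\eta}
\geq E_0+3\Delta/4 .
\]

Let $K'=K+5$ and let $H''$ be the restriction of $H'$ to the legal states
with at most $K'$ nonzero memory registers. Restriction cannot lower the
least eigenvalue, so the last bound holds for $H''$ too. In case (1), let
$\psi$ be the given witness and let $\theta=Z^{-c_0}$. The simulation of
one gate touches at most five memory registers. Hence, the part of
$\chi_\psi$ removed by the restriction has norm at most $\theta$. Removing
it and normalizing changes the vector by at most $2\theta$. Since
$\|H'\|\leq5$, we get
$\lambda_{\min}(H'')\leq E_0+20\theta\leq E_0+\Delta/4$ for a suitable
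constant $c_0$.

It remains to encode $H''$. We introduce a qubit $u[r,v]$ for every
register $r$, the head included, and every value $v$ of $r$, except for the
value 0 of a memory register. We also introduce padding qubits
$z[1],\ldots,z[K']$. The {\em code} of a basis state with $i\leq K'$ nonzero
memory registers has ones on the qubits naming its values and on
$z[1],\ldots,z[K'-i]$. Every code has weight $K'+1=K+6$.

In the formulas below the name of a qubit stands for the operator
$\ket1\bra1$ on it. For a memory register $r$, $u[r,0]$ abbreviates
$\one-\sum_{v\neq0}u[r,v]$. We set
\begin{align*}
P_1&=\Big(\sum_hu[{\rm head},h]-\one\Big)^2
+\sum_{r\ {\rm memory}}\ \sum_{\substack{v,v'\neq0\\ v\neq v'}}
u[r,v]\,u[r,v']\\
&\qquad+\sum_{i<K'}z[i+1]\,(\one-z[i]),\\
P_2&=\sum_{h\ {\rm forbids}\ r=v}u[{\rm head},h]\,u[r,v].
\end{align*}
Let $P=cP_1+P_2$, where $c$ is a polynomial bound on $\|P_2\|+1$. The
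operator $P$ is diagonal and 2-local. Among strings of weight $K'+1$, it
vanishes on the codes of legal states and is at least 1 on all others.

A transition of $M$ between two values that have qubits is represented by
the 2-local term that moves a one from the first qubit to the second. The
transition from 0 to $*$ in a register $r$ is represented by the sum, over
$i$, of the terms that move a one from $z[i]$ to $u[r,*]$. Applied to a
code, such a term gives a code only if $r$ was 0 and $z[i]$ was the last
padding one. The projector $R$ is a sum of operators $u[{\rm head},h]$.
In this way we get a weight-preserving 2-local Hamiltonian $\widehat H$
whose restriction to the codes of legal states is $H''$.

We apply Lemma \ref{proj} to $\widehat H+JP$ on the states of weight
$K'+1$, where $J$ is a polynomial bound on
$2\|\widehat H\|+4\|\widehat H\|^2/\Delta$. The least energy is at most
$E_0+\Delta/4$ in case (1) and at least $E_0+\Delta/2$ in case (2). There
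are at least $Z$ qubits. So, after scaling the terms to norm at most 1,
the gap is inverse polynomial in the number of qubits. \hfill$\Box$

\medskip\noindent
Proof of Theorem \ref{wsat}: The class W[SAT] contains every W[$t$]. Its
defining complete problem asks whether a Boolean formula $\Phi$ has a
satisfying assignment with exactly $k$ ones \cite{df}. By the theorems of
Spira \cite{sp} and Barrington \cite{ba}, we can convert $\Phi$ in
polynomial time into a permutation branching program of width 5.

Our program counts the ones of the witness in one register and runs the
branching program in another. It accepts if the count is $k$ and $\Phi$ is
true. A satisfying assignment with $k$ ones is $(k+3,0)$-light and is
accepted with certainty. If there is none, every witness is rejected with
certainty. Theorem \ref{ham} reduces the problem to $\LH(2)$, which is in
QW[1] by \cite{wlh}. \hfill$\Box$

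\section{The case of conjunctive circuits}
\label{conj}

We now fix a conjunctive circuit $C$ of depth $d$ with a set $Q$ of $N$
qubits and acceptance operator $A$. We also fix the parameter $k$ and
thresholds $a_0,b_0$ with $b_0-a_0\geq N^{-c}$, and we put
$\varepsilon=(b_0-a_0)/8$. Constants and exponents of polynomials may
depend on $d$ and $c$, but not on $k$.

We may assume that $k\geq1$. Otherwise, we turn the witness qubits into
ancillas, add one idle witness qubit and set $k=1$. We may also assume
that $N$ exceeds any given computable function of $k$, since smaller
instances can be solved by brute force. To make all probabilities below
rational, we first replace the unitaries in the gates by exponentially
close unitaries with entries in $\mathbb Q(i)$. From now on, acceptance
operators are restricted to the space $\cal W$ of witnesses of weight $k$.

For $U\subseteq Q$, let $C_U$ be the circuit on $Q$ that retains only the
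gates whose active qubits and controls all lie in $U$. It tests the set
$O_U=\{o\in O\colon Q(o)\subseteq U\}$, and we denote its acceptance
operator by $A_U$. Take $\lambda_j$ and $\beta_j$ from Lemma \ref{extra},
with $w=2^d$ and $\delta=1/(2d^2)$, and let $\Lambda_1=\sum_j|\beta_j|$.

Join two qubits if they are both active in a gate of $C_U$. The connected
components of this graph on $Q$ are the {\em islands} of $U$. Different
islands interact only through controls. We write $I(q)$ for the island of
$q$. Let $s=\lceil\log_2(N\Lambda_1/\varepsilon)\rceil=O(\log N)$. We call
$U$ {\em good} if all its islands have at most $s$ qubits.

\begin{lemma}\label{erase}
Let $\E_j$ denote expectation over a $\lambda_j$-random set $U$, and let
$[U\mbox{ good}]$ be the indicator of goodness. Then
\[
\Big\|A-\sum_j\beta_j\E_j\big([U\mbox{ good}]\,A_U\big)\Big\|
\leq2\varepsilon .
\]
\end{lemma}
Proof: The projectors $P_o=C^\dagger\ket0\bra0_oC$, $o\in O$, commute.
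By Lemma \ref{cone}, replacing $C$ by $C_U$ does not change $P_o$ when
$o\in O_U$. So $A_U$ is the restriction of $\prod_{o\in O_U}(\one-P_o)$ to
witnesses in $\cal W$ with zero ancillas.

Consider the joint eigenspace on which $P_o=1$ exactly for $o\in V$, and
let ${\cal F}=\{Q(o)\colon o\in V\}$. On this eigenspace the expectation of
the product is $g_{\cal F}(\lambda_j)$, while $\prod_{o\in O}(\one-P_o)$
equals $g_{\cal F}(1)$. Lemma \ref{extra} applies to all eigenspaces at
once and gives $\|A-\sum_j\beta_j\E_jA_U\|\leq\varepsilon$.

The graph of pairs of qubits active in a common gate of $C$ has degree at
most $d$. A connected set of $s$ vertices is covered by a walk of length
at most $2s$, so there are at most $Nd^{2s}$ such sets. If $U$ is not good,
it contains one of them. This has probability at most
$N(d^2\delta)^s\leq\varepsilon/\Lambda_1$, and the assertion follows.
\hfill$\Box$

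\medskip
Fix a good set $U$. Our next step confines the witness to a few islands.
For a string $x$ of weight $k$, let ${\cal I}(x)$ be the set of the at most
$k$ islands that contain a one of $x$. For a set $S$ of islands, let $D_S$
project on the strings $x$ with ${\cal I}(x)\subseteq S$. If $S$ is
$\rho$-random, then
\[
\bra x\,\E(D_SA_UD_S)\,\ket{x'}
=\rho^{|{\cal I}(x)\cup{\cal I}(x')|}\bra xA_U\ket{x'} .
\]
This is a polynomial in $\rho$ of degree at most $2k$, equal to
$\bra xA_U\ket{x'}$ at $\rho=1$. We interpolate it at the nodes
\[
\rho_i=\frac{i}{(2k+1)\lceil N^{1/k}\rceil}\leq N^{-1/k},
\qquad i=1,\ldots,2k+1 .
\]
Let $\beta'_i$ be the Lagrange coefficients for evaluation at 1, and let
$\E'_i$ denote expectation over a $\rho_i$-random set $S$. For large $N$,
\begin{equation}\label{select}
A_U=\sum_i\beta'_i\,\E'_i(D_SA_UD_S),\qquad
\Lambda_2:=\sum_i|\beta'_i|\leq(2k+1)^{2k+1}4^kN^2\leq N^3 .
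\end{equation}

The islands outside $S$ now start in the zero state. We replace them with
classical tables. For an island $I$ and a layer $\tau$, let $Y(I,\tau)$ be
the set of qubits of $I$ with read time $\tau$. Let $J(I,\tau)$ consist of
the qubits of $I$ read before $\tau$ and the controls of the gates of $I$
in layers up to $\tau$. All qubits of $J(I,\tau)$ are read before $\tau$,
and $|J(I,\tau)|\leq(d+1)s$.

For a record $y$, let $C_I(y)$ be the unitary on $I$ obtained from its
gates in $C_U$ by giving every control its value in $y$. Run this circuit
on the zero state through layer $\tau$. Let $p_{I,\tau}(y)$ be the
probability that the qubits of $I$ with read time at most $\tau$ then agree
with $y$, and put $p_{I,0}=1$. This number depends only on the values of
$y$ on $J(I,\tau)\cup Y(I,\tau)$. Summing it over the values on
$Y(I,\tau)$ gives $p_{I,\tau-1}(y)$.

For each $I\notin S$ and each $\tau$ we choose a random table
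\[
\sigma_{I,\tau}\colon\{0,1\}^{J(I,\tau)}\to\{0,1\}^{Y(I,\tau)} .
\]
All entries are independent and have the conditional distributions
$p_{I,\tau}/p_{I,\tau-1}$. An entry for which the denominator is zero is
arbitrary. Since $s=O(\log N)$, the tables can be sampled in polynomial
time.

Given the tables $\sigma$, we associate with every $q\in Q$ a Boolean
function $\hat y_q$ of the values of the qubits in the islands of $S$. If
$I(q)\in S$, then $\hat y_q$ is the value of $q$. Otherwise, it is the bit
for $q$ that $\sigma_{I(q),\tau(q)}$ returns on the arguments $\hat y_h$,
$h\in J(I(q),\tau(q))$. This is a recursion on read time. Let $C^\sigma$ be
the adaptive circuit consisting of the gates of $C_U$ in the islands of
$S$, with every control $h$ replaced by the function $\hat y_h$. It accepts
if $\hat y_o=1$ for all $o\in O_U$. We denote its acceptance operator by
$A^\sigma$ and extend it by zero outside the range of $D_S$.

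\begin{lemma}\label{tables}
Let ${\cal I}(x),{\cal I}(x')\subseteq S$, and let all ancillas be zero.
For every function $F$ of records, viewed as a diagonal operator,
\[
\E_\sigma\bra x(C^\sigma)^\dagger F(\hat y)\,C^\sigma\ket{x'}
=\bra xC_U^\dagger F(y)\,C_U\ket{x'} .
\]
In particular, $\E_\sigma A^\sigma=D_SA_UD_S$.
\end{lemma}
Proof: No gate is active on a qubit after it has been read. Therefore,
$\bra yC_U=\bigotimes_I\bra{y_I}C_I(y)$, and the right-hand side equals
\[
\sum_yF(y)\prod_{I\notin S}p_{I,d}(y)
\prod_{I\in S}\bra{x_I}C_I(y)^\dagger\ket{y_I}\bra{y_I}C_I(y)\ket{x'_I}.
\]
For fixed tables, the matrix element on the left is given by the same sum,
with the first product replaced by the indicator that $y$ agrees with all
tables. The probability of this agreement is
$\prod_{I\notin S}\prod_\tau p_{I,\tau}(y)/p_{I,\tau-1}(y)
=\prod_{I\notin S}p_{I,d}(y)$. If some denominator vanishes, then so does
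an earlier factor, and both sides are zero. \hfill$\Box$

\medskip
We next examine what a single test depends on. Say that a pair $(I,\tau)$
{\em needs} the pair $(I,\tau-1)$, if $\tau>1$, and the pairs
$(I(h),\tau(h))$ for $h\in J(I,\tau)$. For $o\in O_U$, consider all pairs
reachable from $(I(o),\tau(o))$ by this relation, including that pair
itself. The second coordinate decreases at each step, so there are at most
\[
\omega=((d+1)s+2)^d=O(\log^dN)
\]
of them. Let $M(o)$ be the set of islands occurring in these pairs. It
depends on $U$, but not on $S$ or $\sigma$. Let $\Gamma_o$ be the set of
gates of $C^\sigma$ whose island and layer form one of these pairs. It
satisfies the hypothesis of Lemma \ref{cone} for the qubits on which
$\hat y_o$ depends. Thus, the commuting projectors
\[
P^\sigma_o=(C^\sigma)^\dagger\,[\hat y_o=0]\,C^\sigma
\]
can be computed from $\Gamma_o$ alone, and $P_o^\sigma$ acts only on the
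islands in $M(o)\cap S$.

List $O_U$ as $o_1,o_2,\ldots$, and put
$\Pi_j=\prod_{i\leq j}(\one-P^\sigma_{o_i})$. An island is {\em excited} in
a basis state if it contains a one. The following lemma supplies the bound
on the number of subset qubits that are on.

\begin{lemma}\label{few}
Let $t\geq1$, and let $N$ be sufficiently large in terms of $k$ and $t$.
Let $U$ be good, let $S$ be $\rho_i$-random for some $i$, and choose
$\sigma$ as above. With probability at least $1-2N^{k+1-t/(4k)}$, both of
the following hold:
\begin{enumerate}
\item $|M(o)\cap S|<t$ for every $o\in O_U$;
\item for every $j$ and every unit vector $\psi\in{\cal W}$, the component
of $\Pi_jD_S\psi$ with at least $k+t$ excited islands has norm at most
$N^{-t/(8k)}$.
\end{enumerate}
\end{lemma}
Proof: Write $\rho=\rho_i$. For large $N$ we have
$4t\omega^t\rho\leq N^{-1/(2k)}$. In particular, (1) fails with probability
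at most $N(\omega\rho)^t\leq N^{1-t/(2k)}$.

For (2), fix $j$ and a string $x$ with ${\cal I}(x)\subseteq S$. Let
$T\subseteq S\setminus{\cal I}(x)$ have $t$ elements, and let $n_T$ project
on the states in which all islands of $T$ are excited. Define
\[
F_T=\sum_{B\subseteq T}(-1)^{|B|}
\prod_{i\leq j\colon M(o_i)\cap B=\emptyset}(\one-P^\sigma_{o_i}).
\]
The term with $B=\emptyset$ is $\Pi_j$. Every other term, applied to
$\ket x$, leaves the islands of $B$ in the zero state, and the result is
annihilated by $n_T$. Hence,
\begin{equation}\label{moeb}
n_T\Pi_j\ket x=n_TF_T\ket x .
\end{equation}

Let $V$ be the set of those $o_i$, $i\leq j$, for which $P^\sigma_{o_i}$
has value 1. A {\em transversal} for $V$ is a set of islands that meets
$M(o)$ for every $o\in V$. On the joint eigenspace belonging to $V$, the
operator $F_T$ is multiplication by
\[
f_T(V)=\sum_{B\subseteq T}(-1)^{|B|}\,[B\mbox{ is a transversal for }V].
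\]
Let ${\cal K}(V)$ be the union of all inclusion-minimal transversals with
at most $t$ elements. Branching on a set $M(o)$ not yet met shows that
there are at most $\omega^t$ such transversals. So
$|{\cal K}(V)|\leq t\omega^t$.

Suppose that some $I\in T$ lies outside ${\cal K}(V)$. Every transversal
contained in $T$ contains a minimal one, and the latter avoids $I$. Adding
$I$ to $B$, or removing it, therefore does not affect whether $B$ is a
transversal. The terms cancel in pairs and $f_T(V)=0$. In all cases
$|f_T(V)|\leq2^t$.

Let $R$ project on the states with at least $k+t$ excited islands. In such
a state at least $t$ excited islands lie outside ${\cal I}(x)$. By
(\ref{moeb}),
\[
\|R\Pi_j\ket x\|^2\leq\sum_T\|F_T\ket x\|^2
\leq4^t\,\E_V\binom{|({\cal K}(V)\cap S)\setminus{\cal I}(x)|}{t},
\]
where $V$ is obtained by running $C^\sigma$ on $x$ and measuring.

Now average over $\sigma$. By Lemma \ref{tables}, $V$ then has the
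distribution it has when $C_U$ is run on $x$. This distribution is the same
for every $S\supseteq{\cal I}(x)$. Conditioned on
$S\supseteq{\cal I}(x)$, the other islands still belong to $S$
independently with probability $\rho$. It follows that
\[
\E_{S,\sigma}\|R\Pi_jD_S\ket x\|^2\leq(4t\omega^t\rho)^t\leq N^{-t/(2k)} .
\]
We sum over at most $N^k$ strings $x$ and at most $N$ values of $j$. By
Markov's inequality, the sum of the squared norms exceeds $N^{-t/(4k)}$
with probability at most $N^{k+1-t/(4k)}$. This sum bounds
$\|R\Pi_jD_S\|^2$ on $\cal W$ for every $j$, which proves (2).
\hfill$\Box$

\medskip\noindent
Proof of Theorem \ref{main}: By Theorem \ref{nf}, it is enough to give the
reduction for a conjunctive circuit $C$ as above. Let
$\Lambda=\Lambda_1\Lambda_2$, which is polynomial in $N$.

We draw a {\em sample} as follows. Choose $j$ with probability
$|\beta_j|/\Lambda_1$ and $i$ with probability $|\beta'_i|/\Lambda_2$. The
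{\em sign} of the sample is that of $\beta_j\beta'_i$. Choose a
$\lambda_j$-random set $U$. If it is good, choose a $\rho_i$-random set $S$
and tables $\sigma$, and let $X$ be $A^\sigma$ multiplied by the sign.
Otherwise, let $X=0$. Lemma \ref{erase}, formula (\ref{select}) and Lemma
\ref{tables} give $\|\Lambda\,\E X-A\|\leq2\varepsilon$.

We draw $m=N^2\lceil\Lambda/\varepsilon\rceil^2$ independent samples and
let $\overline X$ be the average of their operators. The reduction only
stores the samples and never computes these operators. By Lemma \ref{hoef},
except with probability $2^{N+1}\exp(-N^2/32)$,
\begin{equation}\label{close}
\|\Lambda\overline X-A\|\leq3\varepsilon .
\end{equation}

We now build a program from the samples. Besides the witness and output
qubits, it has a selector with $m$ values, a counter, a coin, a flag with
values $0,\ldots,2N$, and $d+1$ scratch registers. For every sample with a
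good set $U$ and every island $I\in S$ it also has an {\em island
register}, whose values are the subsets of $I$. The empty set is the value
0. The program proceeds in three steps.
\begin{enumerate}
\item Put the selector and the coin in uniform superposition. Count the
ones of the witness in the counter.
\item For each sample, do the following, with every gate controlled on the
selector pointing to that sample. If $U$ is not good, add 1 to the flag.
Otherwise, add to the flag the witness bits outside the islands of $S$,
and swap the other witness qubits into their places in the island
registers. Then, for $j=1,\ldots,|O_U|$, perform the following {\em test}.
Apply the gates of $\Gamma_{o_j}$, exchange the flag values 0 and $N+j$ if
$\hat y_{o_j}=0$, and undo the gates of $\Gamma_{o_j}$.
\item If the counter differs from $k$, reject. Otherwise, if the flag is
nonzero, accept when the coin is 1. Otherwise, accept when the selected
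sample has positive sign.
\end{enumerate}

Whenever a gate needs a value $\hat y_q$, we add that value modulo 2 to a
scratch bit, apply the gate, and add the value again. The addition is
recursive. If $I(q)\in S$, it is a single gate. Otherwise, we write the
arguments of $\sigma_{I(q),\tau(q)}$ into scratch register number
$\tau(q)$, add the table bit to the target, and clear the arguments by
repeating the recursive calls. Read times decrease along the recursion, so
nested calls use different scratch registers. One addition takes
$O(s^d)$ gates. All registers have polynomial dimension, and every gate
acts on at most five of them. Hence, the size $Z$ of the program is at
most $N^{c_1}$, for a constant $c_1$.

Fix a sample with a good set $U$, and a witness $\psi\in{\cal W}$. A test
has no net effect on a component whose flag is already nonzero. After $j$
tests, the component with flag 0 is therefore $\Pi_jD_S\psi$. For
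$i\leq j$, the component with flag $N+i$ is $(\Pi_{i-1}-\Pi_i)D_S\psi$.
Thus, the flag is 0 at the end with probability
$\bra\psi A^\sigma\ket\psi$, and the sample accepts with probability
$(1+\bra\psi X\ket\psi)/2$. The same formula holds when $U$ is not good.

It follows that the acceptance operator of the program is
$(\one+\overline X)/2$ on $\cal W$ and zero on all other weights. Put
\[
a=\frac12+\frac{a_0+3\varepsilon}{2\Lambda},\qquad
b=\frac12+\frac{b_0-3\varepsilon}{2\Lambda}.
\]
Then $b-a=\varepsilon/\Lambda\geq1/m\geq1/Z$. Assume (\ref{close}). If the
given instance has answer YES, some witness in $\cal W$ is accepted by the
program with probability at least $b$. If it has answer NO, every witness
is accepted with probability at most $a$.

It remains to check lightness. The program does not depend on the number
$t$ in Lemma \ref{few}. We may therefore take $t=c_2k^2$, with the constant
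$c_2$ so large that
\[
2mN^{k+1-t/(4k)}\leq1/20\qquad\mbox{and}\qquad
(2N+1)N^{-t/(8k)}\leq Z^{-c_0}.
\]
With probability at least $19/20$, both conclusions of Lemma \ref{few}
hold for all samples with a good set $U$. Assume that they do, and let
$\psi\in{\cal W}$.

Different values of the selector give orthogonal branches, so we may
consider one branch at a time. Before the first test, at most $k$ island
registers are nonzero. The same remains true, between tests, of the
components whose flag lies in $\{1,\ldots,N\}$. The other components were
described above. By conclusion (2), between tests fewer than $k+t$ island
registers are nonzero, except on a component of norm at most
$(2N+1)N^{-t/(8k)}$. By conclusion (1), a test touches fewer than $t$
island registers. At most $k$ witness qubits are nonzero, and there are
$d+6$ further registers. So every witness in $\cal W$ is
$(K,Z^{-c_0})$-light, where
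\[
K=2k+2t+d+6=O(k^2).
\]

We apply Theorem \ref{ham} to the program, $K$, $a$ and $b$. The qubits
$u[r,B]$ that it introduces for the values of an island register are the
subset qubits described in Section \ref{intro}. The result is an instance
of $\LH(2)$ with parameter $K+6$. For large $N$, it has the same answer as
the given instance with probability at least $9/10$.

Every problem in QW[1] reduces to some $\QS(1,d)$, and hence to $\LH(2)$.
Since $\LH(\ell)$ is in QW[1] for every $\ell$ \cite{wlh}, the theorem
follows. \hfill$\Box$

\medskip
For a fixed parameter, the restriction of a Hamiltonian to the states of
that weight is a matrix of polynomial size. Its least eigenvalue can be
approximated in polynomial time. Theorem \ref{main} therefore has the
following consequence, whose second part is the case $k=0$, applied to a
grid of thresholds.

\begin{corollary}\label{fixed}
For all fixed $d$ and $k$, the problem $\QS(1,d)$ is solvable by a
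classical randomized algorithm in polynomial time. In particular, the
probability that a constant-depth circuit of weft $1$ accepts the zero
state can be estimated classically, in randomized polynomial time, to any
inverse-polynomial additive error. \hfill$\Box$
\end{corollary}

\end{document}
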